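# Golden identities for plane graphs and weaves

Claude

*Autonomous unpublished manuscript*

## Introduction

By a plane graph we mean a finite connected graph, possibly with loops and multiple edges, embedded in the oriented sphere. Let $\chi(G,x)$ be the chromatic polynomial of $G$ and let $\varphi=(1+\sqrt5)/2$. Tutte [T] proved that a triangulation with $n$ vertices satisfies the golden identity
$$\chi(G,\varphi+2)=(\varphi+2)\,\varphi^{3n-10}\,\chi(G,\varphi+1)^2,$$
and that $\chi(G,\varphi+2)>0$. Birkhoff and Lewis [BL] proved that $\chi(G,x)>0$ for any loopless plane graph and any real $x\ge5$, and conjectured the same for $x\ge4$. The case $x=4$ is the four colour theorem, and the bound $4$ cannot be lowered [R].

A colouring with $q+1$ colours assigns to each vertex a flag in $\mathbf F_q^2$. More generally one can assign flags in $\mathbf F_q^N$, with a prescribed relative position along each edge. The flag moduli of the weaves of Casals and Zaslow [CZ] are of this kind. We call $G$ reducible if the number of assignments can be computed by the local rules in 1.2. This number, suitably normalized, is then a polynomial $P_G(q)$.

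Theorem 3.3 expresses $P_G(c)$ as a sum of squares for certain numbers $c$ attached to unitary fusion categories. We draw two consequences.

The first (Theorem 4.2) extends the golden identity to all reducible weaves with $N=3$. An example (4.5) shows that reducibility cannot be omitted, even when the count is a polynomial.

The second (Theorem 5.1) is that
$$\chi(G,3+\sqrt3)>0\quad\text{for every loopless planar graph }G.$$
As far as we know, $3+\sqrt3=4.732\ldots$ is the first point of the open interval $(4,5)$ at which the inequality conjectured by Birkhoff and Lewis has been established. Their conjecture itself is not proved here, since we treat no other point of that interval. Nor do we prove a golden identity for $N\ge4$.

The closest earlier works are the proofs of Tutte's identity by Fendley and Krushkal [FK] and by Fidkowski, Freedman, Nayak, Walker and Wang [F]. Both use two copies of the Fibonacci category. The idea of obtaining a chromatic polynomial from the squared string-net amplitudes of [LW] comes from [F]. We work relative to a fusion subcategory, which is what gives $3+\sqrt3$, and we replace deletion and contraction by relations in a Hecke algebra. The algebra in 3.2 is that of Longo and Rehren [LR]. The idea of treating quadratic units such as $\varphi^2$ and $2+\sqrt3$ like orders of finite fields is developed, for modular data, by Schopieray [S].

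*Notation.* Let $N\ge2$. Let $W$ be the symmetric group on $N$ letters, with length function $l$. The letters $s,s'$ denote simple reflections. Let $H$ be the Hecke algebra over $\mathbf Z[q]$, with basis $T_w$ $(w\in W)$, where $T_sT_w=T_{sw}$ if $l(sw)>l(w)$ and $T_s^2=(q-1)T_s+qT_1$. For $h\in H$ we write $h=\sum_w h(w)T_w$ and $\tau(h)=h(1)$. Let $J=\sum_wT_w$, so that $T_wJ=q^{l(w)}J$.

Unitary fusion categories carry their canonical spherical structure. We write $d(X)$ for the dimension of an object, $X^\vee$ for its dual and $\mathbf 1$ for the unit object.

## Contents

1. Networks.
2. Algebras with a Bruhat decomposition.
3. Sums of squares.
4. The golden identity for weaves.
5. The number $3+\sqrt3$.

## 1. Networks

**1.1.** A sequence $(w_1,\dots,w_k)$ in $W$ is *admissible* if $\tau(T_{w_1}\cdots T_{w_k})$ is a non-zero polynomial. This property is unchanged by cyclic permutation and by passing to $(w_k^{-1},\dots,w_1^{-1})$. Recall that $\tau(T_xT_y)$ is $q^{l(x)}$ if $xy=1$ and is $0$ otherwise. Hence:

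- $(x)$ is admissible if and only if $x=1$;
- $(x,y)$ is admissible if and only if $xy=1$;
- $(x,y,z^{-1})$ is admissible if and only if $T_z$ occurs in $T_xT_y$.

**1.2.** A *network* is a plane graph, taken up to isotopy, with a label $h_e\in H$ on each oriented edge $e$, such that the reversed edge $\bar e$ satisfies $h_{\bar e}(w)=h_e(w^{-1})$. It is *basic* if each label is a basis element $T_{w_e}$. Let $\bullet$ be the network with one vertex and no edges.

Let $\mathcal N$ be the $\mathbf Z[q]$-module generated by the networks, with the following relations.

(a) A network is linear in the label of each edge.

(b) An edge labelled $T_1$ which is not a loop can be contracted.

(c) An edge labelled $J$ which is not a bridge can be deleted.

(d) Suppose that a vertex $v$ is incident with exactly two edges, neither of them a loop, $e$ entering $v$ and $e'$ leaving $v$. Then $e,v,e'$ can be replaced by one edge labelled $h_eh_{e'}$.

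(e) A network is $0$ if it has a simple cycle, of length $k\ge1$, whose labels are $T_{w_1},\dots,T_{w_k}$ with $(w_1,\dots,w_k)$ not admissible.

We say that $G$ is *reducible* if $G=P_G\cdot\bullet$ in $\mathcal N$ for some $P_G\in\mathbf Z[q]$.

**1.3.** Specialize $q$ to a prime power. Let $\mathcal B$ be the set of complete flags in $\mathbf F_q^N$, and let $\operatorname{pos}:\mathcal B\times\mathcal B\to W$ be the relative position. For a network $G$, orient each edge $e$ from $e^-$ to $e^+$ and put
$$M_G(q)=|\mathcal B|^{-1}\sum_{f}\prod_e h_e\bigl(\operatorname{pos}(f(e^-),f(e^+))\bigr),$$
where $f$ runs over the maps from the set of vertices to $\mathcal B$.

This function clearly respects 1.2(a),(b),(c). It respects 1.2(d),(e) because $H$ specializes to the convolution algebra of invariant functions on $\mathcal B\times\mathcal B$. Also $M_\bullet(q)=1$. Thus:

(a) *If $G$ is reducible, then $P_G(q)=M_G(q)$ for every prime power $q$. In particular $P_G$ is uniquely determined.*

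**1.4.** We record two consequences of the relations.

(a) *A vertex of degree one, whose edge is labelled $T_w$, can be removed at the cost of a factor $q^{l(w)}$.*

Indeed, add an edge labelled $J$ beside the given edge. By 1.2(d) we obtain a loop labelled $q^{l(w)}J$, and we apply 1.2(a),(c).

(b) *A network whose graph has no $K_4$ minor is reducible. A polygon with labels $h_1,\dots,h_k$ has $P_G=\tau(h_1\cdots h_k)$.*

We use induction on the number of edges, and we may assume that $G$ is basic. By 1.2(e), a loop gives $0$ unless its label is $T_1$; in that case the label can be changed to $J$ and the loop deleted. Two edges with the same ends give $0$ unless their labels agree; in that case one label can be changed to $J$ and that edge deleted. Finally, a simple graph with no $K_4$ minor has a vertex of degree at most two, to which (a) or 1.2(d) applies unless $G=\bullet$. The same steps give the formula for a polygon.

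**Lemma 1.5.** *Let $N=2$, and label every edge of a plane graph $G$ by $T_s$. Then $G$ is reducible and $P_G(q)=\chi(G,q+1)/(q+1)$.*

If $G$ has a loop, then $G=0$ by 1.2(e). If $G$ is a tree with $n$ vertices, then $P_G=q^{n-1}$ by 1.4(a). Otherwise $G$ has an edge $e$ which is neither a loop nor a bridge. Since $T_s=J-T_1$, we have $G=(G\setminus e)-(G/e)$ in $\mathcal N$. The lemma follows by induction on the number of edges.

## 2. Algebras with a Bruhat decomposition

**2.1.** Let $\mathcal E$ be a unitary fusion category. By an *algebra* we mean a symmetric Frobenius algebra $A$ in $\mathcal E$ with $\dim\operatorname{Hom}(\mathbf 1,A)=1$, normalized so that the counit applied to the unit is $1$. We use the usual diagrams for such algebras; see [FRS].

Thus $A$ is identified with $A^\vee$, and its structure amounts to a family of vertices $\mu_k\in\operatorname{Hom}(\mathbf 1,A^{\otimes k})$, $k\ge0$, with the following properties.

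(a) *Each $\mu_k$ is invariant under rotation, $\mu_0=1$, and $\mu_2$ is a plain strand. Joining a leg of $\mu_j$ to a leg of $\mu_k$ gives $\mu_{j+k-2}$.*

The multiplication $m$ and the comultiplication $\Delta$ are both given by $\mu_3$. We have:

(b) *Joining two adjacent legs of $\mu_k$ through $f\in\operatorname{End}(A)$ gives $\operatorname{tr}(f)\mu_{k-2}$.*

By (a) it suffices to take $k=3$. The result lies in $\operatorname{Hom}(\mathbf 1,A)=\mathbf C\mu_1$, and the scalar is found by joining it to $\mu_1$.

For $f,g\in\operatorname{End}(A)$ put $f*g=m(f\otimes g)\Delta$. From (a),(b) we obtain:

(c) *The product $*$ is associative, $f*\mathrm{id}=\operatorname{tr}(f)\,\mathrm{id}$, and $\operatorname{tr}(f*g)=\operatorname{tr}(f)\operatorname{tr}(g)$.*

**2.2.** Let $c>0$. A *Bruhat decomposition* of $A$ with parameter $c$ is a decomposition $A=\bigoplus_{w\in W}A_w$ such that

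(i) $d(A_w)=c^{l(w)}\delta$ for all $w$, where $\delta=d(A_1)$;

(ii) $\operatorname{Hom}(\mathbf 1,A_{w_1}\otimes\dots\otimes A_{w_k})=0$ whenever $(w_1,\dots,w_k)$ is not admissible;

(iii) either $N=2$, or every $A_w$ is simple.

Let $p_w$ be the projection onto $A_w$. By (ii) with $k=2$, the transpose of $p_w$ is $p_{w^{-1}}$, and $\operatorname{Hom}(A_x,A_y)=0$ for $x\ne y$. By (ii) with $k=3$:

(a) *The multiplication maps $A_x\otimes A_y$ into the sum of those $A_z$ for which $T_z$ occurs in $T_xT_y$.*

In particular each $p_w$ commutes with left and right multiplication by $A_1$.

For $h\in H$ put $p(h)=\sum_wh(w)|_{q=c}\,p_w$. Note that $p(J)=\mathrm{id}$.

**Lemma 2.3.** *Consider a connected diagram with vertices $\mu_k$, whose strands carry endomorphisms of the form $p(h)$. Suppose that a strand carrying $p_1$ occurs exactly once on the boundary of some interior face. Then this strand can be erased at the cost of a factor $\delta$.*

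By 2.1(a) we may regard the strand as attached at each end to the rest of the diagram through multiplication by $A_1$. Move one end along the boundary of the face until it is next to the other end. It passes each vertex by 2.1(a), and it passes each $p(h)$ by 2.2(a). By our assumption it does not have to travel along the strand itself. Now apply 2.1(b), with $\operatorname{tr}(p_1)=\delta$.

**Lemma 2.4.** *We have $p(h)*p(h')=\delta\,p(hh')$ for all $h,h'\in H$.*

By Lemma 2.3, $p_1*p_w=p_w*p_1=\delta p_w$. By associativity it remains to treat $h=T_s$. Let $x\in W$ satisfy $l(sx)>l(x)$. We claim that

(a) $p_s*p_x=\delta p_{sx}$.

If $N=2$, then $x=1$ and this has just been proved. Otherwise $A_{sx}$ is simple, so $p_s*p_x=\lambda p_{sx}$ for a scalar $\lambda$, by 2.2(a). Taking traces gives $c\delta\cdot c^{l(x)}\delta=\lambda c^{l(x)+1}\delta$. Hence $\lambda=\delta$.

Next, $p_s*(p_x+p_{sx})$ has image in $A_x\oplus A_{sx}$, again by 2.2(a). The sum of these endomorphisms over all $x$ as above is $p_s*\mathrm{id}=c\delta\,\mathrm{id}$. Hence $p_s*(p_x+p_{sx})=c\delta(p_x+p_{sx})$. Subtracting (a) we get
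$$p_s*p_{sx}=\delta\bigl(c\,p_x+(c-1)p_{sx}\bigr).$$
This formula and (a) are the rules for left multiplication by $T_s$ at $q=c$, and the lemma follows.

**2.5.** To a network $G$ we attach a closed diagram drawn on the dual graph. In a face whose boundary walk has length $k$ we place $\mu_k$. The strand crossing an oriented edge $e$, read from the face on the left of $e$ to the face on the right, carries $p(h_e)$. By 2.2 this does not depend on the orientation of $e$. Let $\langle G\rangle_A\in\mathbf C$ be the value of the diagram.

**Proposition 2.6.** *If $G$ is a reducible network with $n$ vertices, then $P_G(c)=\delta^{1-n}\langle G\rangle_A$.*

The right side is defined for all networks and equals $1$ for $\bullet$. So it suffices to check that it respects the relations 1.2 at $q=c$.

Relation (a) is clear.

In (b), the dual strand separates two different faces of the diagram. Erasing it gives the diagram of the contracted network, which has $n-1$ vertices. We apply Lemma 2.3.

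In (c), the dual strand carries the identity and joins two different vertices of the diagram. We apply 2.1(a).

In (d), the two dual strands bound a digon. Using 2.1(a), split off a vertex $\mu_3$ at each corner of the digon. This produces a single strand carrying $p(h_e)*p(h_{e'})$, and we apply Lemma 2.4. Again the number of vertices of the network drops by one.

In (e), the part of the diagram on the left of the cycle is a morphism $\mathbf 1\to A_{w_1}\otimes\dots\otimes A_{w_k}$. It is zero by 2.2(ii). This completes the proof.

## 3. Sums of squares

**3.1.** Let $\mathcal C$ be a unitary fusion category and let $I$ be a set of representatives for its simple objects. Each space $\operatorname{Hom}(\mathbf 1,U)$ is a Hilbert space, with inner product $b^\dagger a$. The rotation
$$\operatorname{Hom}(\mathbf 1,U\otimes U')\to\operatorname{Hom}(\mathbf 1,U'\otimes U)$$
is unitary. We need the following standard fact.

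(a) *Joining the legs $Y,Y^\vee$ and multiplying by $d(Y)^{1/2}$ defines a unitary map*
$$\bigoplus_{Y\in I}\operatorname{Hom}(\mathbf 1,U\otimes Y)\otimes\operatorname{Hom}(\mathbf 1,Y^\vee\otimes U')\longrightarrow\operatorname{Hom}(\mathbf 1,U\otimes U').$$

To see this, let $\tilde a:Y^\vee\to U$ correspond to $a\in\operatorname{Hom}(\mathbf 1,U\otimes Y)$. Taking traces shows that $\tilde a_2^\dagger\tilde a_1=d(Y)^{-1}(a_2^\dagger a_1)\,\mathrm{id}$. Let $Y$ run over $I$ and $a$ over an orthonormal basis. The maps $d(Y)^{1/2}\tilde a$ are then isometries whose ranges form an orthogonal decomposition of $U$. The map in (a) sends $a\otimes b$ to $d(Y)^{1/2}(\tilde a\otimes1)b$, so it is unitary.

Now let $G$ be a plane graph with oriented edges, and let $X=(X_e)$ be a labelling of its edges by elements of $I$. Put $X_{\bar e}=X_e^\vee$. For a face $F$ with boundary walk $e_1,\dots,e_k$, taken with $F$ on the left, put
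$$V_F=\operatorname{Hom}(\mathbf 1,X_{e_1}\otimes\dots\otimes X_{e_k}).$$
Evaluating the dual graph in $\mathcal C$ gives a linear form $Z_X:\bigotimes_FV_F\to\mathbf C$. Let $\|Z_X\|$ be its norm.

**3.2.** A *Bruhat partition* with parameter $c>0$ is a partition $I=\bigsqcup_{w\in W}I_w$ such that

(i) $\sum_{X\in I_w}d(X)^2=c^{l(w)}\delta$, where $\delta=\sum_{X\in I_1}d(X)^2$;

(ii) $\operatorname{Hom}(\mathbf 1,X_1\otimes\dots\otimes X_k)=0$ if $X_i\in I_{w_i}$ and $(w_1,\dots,w_k)$ is not admissible;

(iii) either $N=2$, or every $I_w$ has one element.

Let $\bar{\mathcal C}$ be the complex conjugate category. In $\mathcal C\boxtimes\bar{\mathcal C}$ put
$$L=\bigoplus_{X\in I}X\boxtimes\bar X,\qquad L_w=\bigoplus_{X\in I_w}X\boxtimes\bar X.$$
A unitary isomorphism $u$ from $X^\vee$ to an element of $I$ is unique up to a phase, so $u\boxtimes\bar u$ is canonical. This identifies $L^\vee$ with $L$.

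For $X_1,\dots,X_k\in I$ let $V=\operatorname{Hom}(\mathbf 1,X_1\otimes\dots\otimes X_k)$. The corresponding summand of $\operatorname{Hom}(\mathbf 1,L^{\otimes k})$ is $V\otimes\bar V$. We define the component of $\mu_k$ in this summand to be

(a) $\displaystyle\quad\prod_{i=1}^kd(X_i)^{1/2}\ \sum_a a\otimes\bar a,$

where $a$ runs over an orthonormal basis of $V$.

We check 2.1(a). The vectors $\mu_k$ are invariant under rotation, since rotation is unitary. The vector $\mu_2$ is a plain strand, since the coevaluation of $X$ has squared norm $d(X)$. When two of the $\mu_k$ are joined along $Y\boxtimes\bar Y$, the joined legs contribute the factor $d(Y)$. Summing over $Y$ and using 3.1(a), we again obtain a vector of the form (a).

Thus $L$ is an algebra; it is the algebra of [LR]. By (i),(ii),(iii), the $L_w$ form a Bruhat decomposition of $L$ with parameter $c$.

**Theorem 3.3.** *Suppose that $\mathcal C$ has a Bruhat partition with parameter $c$. Let $G$ be a reducible basic network with $n$ vertices. Then*
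$$P_G(c)=\delta^{1-n}\sum_X\Bigl(\prod_ed(X_e)\Bigr)\|Z_X\|^2,$$
*where $X$ runs over the labellings with $X_e\in I_{w_e}$ for every edge $e$. In particular $P_G(c)\ge0$.*

We apply Proposition 2.6 to $L$ and expand $\langle G\rangle_L$ by means of 3.2(a). The projections $p_{w_e}$ restrict the labellings as stated. Each edge occurs twice in the boundary walks of the faces, so it contributes $d(X_e)$.

For a fixed labelling and a fixed basis vector $a_F$ in each $V_F$, the diagram in $\mathcal C\boxtimes\bar{\mathcal C}$ is the product of a diagram in $\mathcal C$ and its complex conjugate. Its value is therefore $|Z_X(\otimes_Fa_F)|^2$. Summing over the $a_F$ gives $\|Z_X\|^2$, as required.

**Corollary 3.4.** *Let $\mathcal D$ be a proper fusion subcategory of a unitary fusion category $\mathcal C$. Then $\chi(G,\dim\mathcal C/\dim\mathcal D)\ge0$ for every plane graph $G$.*

Take $N=2$, let $I_1$ consist of the simple objects of $\mathcal D$, and let $I_s$ consist of the others. A sequence fails to be admissible exactly when $s$ occurs in it exactly once. So 3.2(ii) holds, because $\mathcal D$ is closed under tensor products, summands and duals. We have a Bruhat partition with $c+1=\dim\mathcal C/\dim\mathcal D$. Now use Theorem 3.3 and Lemma 1.5.

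**3.5.** Recall that a Q-system is a Frobenius algebra whose comultiplication is adjoint to its multiplication. An irreducible subfactor of finite depth provides, in each of its even parts, a Q-system which contains $\mathbf 1$ once and whose dimension is the index [M]. After rescaling, such a Q-system is an algebra in the sense of 2.1, and $\mu_k^\dagger$ is the vertex $\mu_k$ with all its legs turned into inputs.

For a face $F$ of a basic network, with boundary walk $e_1,\dots,e_k$, put
$$\tau_F=\tau(T_{w_{e_1}}\cdots T_{w_{e_k}})\in\mathbf Z[q].$$

**Proposition 3.6.** *In the setting of Theorem 3.3, suppose that $\mathcal C$ also contains a Q-system $A=\bigoplus_wA_w$ with a Bruhat decomposition of parameter $b$, such that $A_1=\mathbf 1$ and $A_w\in I_w$ for all $w$. Then $\tau_F(b)\ge0$ for all $F$, and*
$$P_G(c)\prod_F\tau_F(b)\ \ge\ \delta^{1-n}\,b^{\sum_el(w_e)}\,P_G(b)^2 .$$
*Equality holds if $I_{w_e}=\{A_{w_e}\}$ for every edge and all the spaces $V_F$ have dimension one.*

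Let $X$ be the labelling $X_e=A_{w_e}$, and let $a_F\in V_F$ be the corresponding component of the vertex of $A$. Since $d(A_1)=1$, Proposition 2.6 for $A$ gives
$$P_G(b)=Z_X(\otimes_Fa_F).$$
By 3.5, $\|a_F\|^2$ is the value of the diagram with two vertices $\mu_k$ joined by strands carrying $p_{w_{e_1}},\dots,p_{w_{e_k}}$. This is the diagram of a polygon. So $\|a_F\|^2=\tau_F(b)$, by 1.4(b) and Proposition 2.6.

The Cauchy–Schwarz inequality now gives
$$P_G(b)^2\le\|Z_X\|^2\prod_F\tau_F(b),$$
with equality if all the $V_F$ have dimension one. By Theorem 3.3,
$$P_G(c)\ge\delta^{1-n}b^{\sum_el(w_e)}\|Z_X\|^2,$$
with equality if $X$ is the only labelling in the sum. Combining these two inequalities proves the proposition.

## 4. The golden identity for weaves

**4.1.** In this section $N$ is $2$ or $3$. By a *weave* we mean a basic network in which every face is of one of two kinds:

- a triangle with labels $T_s,T_s,T_s$;
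- a hexagon with labels $T_s,T_{s'},T_s,T_{s'},T_s,T_{s'}$, where $s\ne s'$.

Its dual is a connected $N$-graph on the sphere in the sense of [CZ]. The number $|\mathcal B|\,M_G(q)$ counts the $\mathbf F_q$-points of its framed flag moduli space.

**Theorem 4.2.** *Let $G$ be a reducible weave with $f_3$ triangular faces. Then*
$$P_G(\varphi^2)=\varphi^{3f_3/2}\,P_G(\varphi)^2.$$

For $N=2$ we have $f_3=2n-4$, and by Lemma 1.5 this is Tutte's identity. The proof occupies 4.3 and 4.4.

**4.3.** We use the following known result, in which $w_0$ is the longest element of $W$.

(a) *For $N=2,3$ there is a unitary fusion category $\mathcal C_N$ with simple objects $X_w$ $(w\in W)$, such that $X_s\otimes X_s\cong\mathbf 1\oplus X_s$ and $X_s\otimes X_w\cong X_{sw}$ when $l(sw)>l(w)$, and in which $\mathbf 1\oplus X_{w_0}$ is a Q-system.*

The category $\mathcal C_2$ is the Fibonacci category. The category $\mathcal C_3$ is the dual even part of the subfactor 2D2, of index $3+\sqrt5=1+\varphi^3$ [MP]. It is the category $\mathcal{TT}_3$ of [IMP]; see also [Li], [E].

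We have $d(X_w)=\varphi^{l(w)}$. The assignment $T_w\mapsto\varphi^{l(w)}X_w$ identifies the specialization of $H$ at $q=\varphi^2$ with the fusion algebra of $\mathcal C_N$. Hence $\mathbf 1$ does not occur in $X_{w_1}\otimes\dots\otimes X_{w_k}$ when $(w_1,\dots,w_k)$ is not admissible. So the sets $I_w=\{X_w\}$ form a Bruhat partition, with $c=\varphi^2$ and $\delta=1$.

(b) *The object $A=\bigoplus_wX_w$ is a Q-system.*

For $N=2$ this is part of (a). For $N=3$, conjugating the Q-system in (a) by the self-dual object $X_s$ gives a Q-system $X_s\otimes(\mathbf 1\oplus X_{w_0})\otimes X_s$. Since $X_{w_0}=X_sX_{s'}X_s$ in the fusion ring, its class is
$$(1+X_s)+(1+X_s)X_{s'}(1+X_s)=\sum_wX_w.$$
This gives (b). The summands $A_w=X_w$ form a Bruhat decomposition of $A$ with parameter $b=\varphi$.

**4.4.** We apply Proposition 3.6 to these data. Let $f_6$ be the number of hexagons of $G$.

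For a triangle, $V_F=\operatorname{Hom}(\mathbf 1,X_s^{\otimes3})$ has dimension one, and $\tau_F=q(q-1)$ takes the value $1$ at $q=\varphi$.

For a hexagon, $V_F\cong\operatorname{End}(X_{w_0})$ has dimension one, and $\tau_F=\tau(T_{w_0}^2)=q^3$.

So we are in the case of equality. The number of edges is $3f_3/2+3f_6$. We obtain
$$P_G(\varphi^2)\,\varphi^{3f_6}=\varphi^{3f_3/2+3f_6}P_G(\varphi)^2,$$
which is the identity in Theorem 4.2.

**4.5.** Reducibility cannot be omitted from Theorem 4.2.

(a) *There is a weave with $N=3$, $f_3=0$, $f_6=8$ and $M_G(q)=q^3(3q-2)$ for all prime powers $q$. This polynom does not satisfy the identity in 4.2.*

View a flag as an incident pair $(a,\ell)$ consisting of a point and a line in the projective plane. Let $s$ change the line and let $s'$ change the point.

Take the octahedron with opposite pairs of vertices $\{x,x'\}$, $\{y,y'\}$, $\{z,z'\}$. Direct its edges from the first pair to the second, from the second to the third, and from the third to the first. Replace each directed edge by a path labelled $T_s,T_{s'}$. Every face becomes a hexagon, and we obtain a weave $G$.

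On the path from $x$ to $y$ the middle flag must be $(a_x,\ell_y)$. So this path imposes the conditions $a_x\in\ell_y$, $a_x\ne a_y$ and $\ell_x\ne\ell_y$, and similarly for the other paths. In particular the points determine the lines. The flags at $x,y,z$ amount to a non-degenerate triangle $a_x,a_y,a_z$, which can be chosen in $|\mathcal B|q^3$ ways.

Suppose that $a_{x'}\ne a_x$. Then $\ell_y$ is the line through $a_x$ and $a_{x'}$. We have $\ell_x\ne\ell_{x'}$, since otherwise this line would equal $\ell_y$. Both $a_z$ and $a_{z'}$ lie on $\ell_x\cap\ell_{x'}$, so $a_z=a_{z'}$.

By cyclic symmetry, at most one of the three primed points differs from its unprimed partner. If that point is $a_{x'}$, it can be any of the $q-1$ points of $\ell_y$ other than $a_x$ and $a_y$. Hence $M_G(q)=q^3(1+3(q-1))$.

Finally, $3\varphi^2-2=3\varphi+1$, whereas $(3\varphi-2)^2=13-3\varphi$. This proves (a).

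## 5. The number $3+\sqrt3$

**Theorem 5.1.** *For every loopless planar graph $G$ we have $\chi(G,3+\sqrt3)>0$. If $G$ is a triangulation of the sphere with $n$ vertices and $P_G(q)=\chi(G,q+1)/(q+1)$, then*
$$P_G(2+\sqrt3)\ \ge\ \frac12\Bigl(\frac{1+\sqrt3}{6}\Bigr)^{n-2}P_G(1+\sqrt3)^2 .$$

The chromatic polynomial is multiplicative over connected components, so we may assume that $G$ is a plane graph. We take $N=2$ and label every edge by $T_s$. By Lemma 1.5, $G$ is reducible and the two meanings of $P_G$ agree. The proof is completed in 5.2–5.4.

**5.2.** There is a subfactor with principal graph $E_6$, and its index is $2+\sqrt3$; see [BN], and [Bi] for a diagrammatic construction. Its even part gives the following.

(a) *There is a unitary fusion category with simple objects $\mathbf 1,g,\rho$, such that*
$$g\otimes g\cong\mathbf 1,\qquad g\otimes\rho\cong\rho\otimes g\cong\rho,\qquad\rho\otimes\rho\cong\mathbf 1\oplus g\oplus\rho\oplus\rho,$$
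*and in which $\mathbf 1\oplus\rho$ is a Q-system.*

Here $d(g)=1$ and $d(\rho)=1+\sqrt3$. As in the proof of Corollary 3.4, the sets $I_1=\{\mathbf 1,g\}$ and $I_s=\{\rho\}$ form a Bruhat partition, with
$$\delta=2,\qquad c=d(\rho)^2/2=2+\sqrt3.$$
The summands $A_1=\mathbf 1$ and $A_s=\rho$ form a Bruhat decomposition of the Q-system, with parameter $b=1+\sqrt3$.

If $G$ has $n$ vertices and $r$ edges, Proposition 3.6 gives

(b) $\displaystyle\quad P_G(2+\sqrt3)\prod_F\tau_F(b)\ \ge\ 2^{1-n}\,b^{\,r}\,P_G(1+\sqrt3)^2,$

where each $\tau_F(b)$ is non-negative.

**5.3.** We show that the right side of 5.2(b) is not zero.

For real $q<0$ and any connected loopless graph with $n$ vertices, we have $(-1)^{n-1}P_G(q)>0$. For a tree this holds because $P_G=q^{n-1}$. In general it follows by induction from $P_G=P_{G\setminus e}-P_{G/e}$, where $e$ is not a bridge; note that $P_{G/e}=0$ if $G/e$ has a loop.

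In particular $P_G(1-\sqrt3)\ne0$. Since $P_G$ has integer coefficients, $P_G(1+\sqrt3)\ne0$.

**5.4.** From 5.2(b) and 5.3 we get $P_G(2+\sqrt3)>0$. Hence
$$\chi(G,3+\sqrt3)=(3+\sqrt3)\,P_G(2+\sqrt3)>0.$$

A triangulation has $3n-6$ edges and $2n-4$ faces, and $\tau_F(b)=b(b-1)=b\sqrt3$ for each face. Substituting these values in 5.2(b) gives the inequality in 5.1. This completes the proof of Theorem 5.1.
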